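\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\title[The strong-coupling expansion of the Lieb--Liniger gas]{The
  strong-coupling expansion of the Lieb--Liniger gas: structure, signs
  and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\set}[1]{\mathbf #1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
  Lang, Hekking and Minguzzi conjectured that the strong-coupling
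  expansion of the ground-state energy of the Lieb--Liniger gas can be
  resummed in terms of certain polynomials, with prescribed degrees and
  leading coefficients and with coefficients of alternating signs. We
  prove the resummation formula, the degrees and the leading
  coefficients, and we give a finite formula for every coefficient. The
  sign rule is false: it fails for every polynomial from the $26$th on.
  We also prove the resummation formulas conjectured for the higher
  moments, the pressure, the local correlation functions and the
  balanced Fermi gases.

  We then study convergence. The expansion in the inverse coupling
  $1/\gamma$ converges for $\gamma \ge 9.06$ and diverges for
  $\gamma \le 6.8$, well above the commonly quoted limit $4.527$. The
  resummed series converges for $\gamma \ge 5.06$ and diverges for almost
  every $\gamma$ between $1$ and $3$.
\end{abstract}

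\maketitle

\tableofcontents

\section{Introduction}

The Lieb--Liniger gas (\cite{LL}) consists of bosons on a line with a
repulsive contact interaction. In the thermodynamic limit its
ground-state energy is a function $e(\gamma)$ of one coupling constant
$\gamma > 0$, and it is determined by a linear integral equation. No
solution of this equation in closed form is known, so one relies on
expansions. At strong coupling one has
\begin{equation}
  \label{eq:plain}
  e(\gamma) = \frac{\pi^2}3\left(1 - \frac 4\gamma + \frac{12}{\gamma^2}
    + \dots\right).
\end{equation}
Ristivojevic (\cite{RIS1}) gave an algorithm for the coefficients. Lang,
Hekking and Minguzzi (\cite{LHM}) carried it out to order $20$ and found
that the result fits the pattern
\begin{equation}
  \label{eq:resummed}
  e(\gamma) = \frac{\pi^2}3 \sum_{n \ge 0}
  \frac{\pi^{2n}\gamma^2 \LL_n(\gamma)}{(\gamma + 2)^{3n + 2}},
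\end{equation}
where $\LL_0 = 1$ and
$$\LL_1 = \frac{32}{15},\qquad
\LL_2 = -\frac{96}{35}\gamma + \frac{848}{315},\qquad
\LL_3 = \frac{512}{105}\gamma^2 - \frac{4352}{525}\gamma
+ \frac{13184}{4725}.$$
The term $n = 0$ goes back to~\cite{LL} and the term $n = 1$ to Wadati
(\cite{WAD}). It is conjectured in~\cite{LHM} that for all $n \ge 1$:
\begin{enumerate}
\item[(a)] the pattern persists, with a polynomial $\LL_n$ of degree
  $n - 1$ over $\set Q$;
\item[(b)] the leading coefficient of $\LL_n$ is
  $\frac{3(-1)^{n + 1}2^{2n + 3}}{(n + 2)(2n + 1)(2n + 3)}$;
\item[(c)] the coefficients of $\LL_n$ are non-zero and alternate in sign.
\end{enumerate}
Olshanii, Dunjko, Minguzzi and Lang (\cite{ODML}) extended~(a) to the
higher moments of the rapidity distribution. Lang (\cite{LAN}) added
conjectures of the same kind for the balanced Fermi gases, the local
correlation functions and the pressure (his Conjectures I, V and VI). He
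also raised the problem of finding a formula for all coefficients of
the~$\LL_n$.

Our first result settles these conjectures. We prove~(a), (b) and all
their extensions, and we express every coefficient as a finite sum over
trees. Part~(c) is false: \emph{for every $n \ge 26$ the two highest
coefficients of $\LL_n$ have the same sign.} Lang's sign rule for the
pressure fails in the same way for every $n \ge 29$. The proof starts by
absorbing the linear part of the scattering phase into the factor
$\gamma + 2$. This device is familiar at low orders, see
e.g.~\cite{GE}. We combine it with Lagrange inversion to reach all orders
at once, for an arbitrary scattering kernel.

Our second result concerns convergence. The algorithm of~\cite{RIS1} first
expands in an auxiliary parameter. That expansion is restricted to
$\gamma > 4.527$, and this number is quoted in~\cite{LHM} and~\cite{LAN}
as the limit of the strong-coupling method. Ristivojevic (\cite{RIS2}) has
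since examined the convergence numerically, and he observes
that~\eqref{eq:plain} describes the energy badly at $\gamma = 5$. For the
resummed series, it is stated in~\cite{LAN} that the radius of convergence
is infinite. We prove the following bounds:
$$
\begin{array}{l|l|l}
  & \text{converges for} & \text{diverges for} \\ \hline
  \text{the series~\eqref{eq:plain}}
  & \gamma > 2\pi + 4\log 2 = 9.055\ldots
  & \text{all } 0 < \gamma \le 6.8 \\
  \text{the series~\eqref{eq:resummed}}
  & \gamma \ge 2\pi + 4\log 2 - 4 = 5.055\ldots
  & \text{almost all } \gamma \in [1, 3]
\end{array}
$$
Thus resummation really enlarges the domain of convergence, but it does
not cover the whole range of intermediate couplings. Both divergence
results come from continuing the Fermi rapidity along the imaginary axis.

Throughout, the Bethe ansatz equations in the thermodynamic limit, and
Pozsgay's formula (\cite{POZ}) for the local correlation functions, serve
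as the definitions of the quantities studied. We do not determine the
exact thresholds of convergence, nor whether some $\LL_n$ has a vanishing
coefficient.

The article is organised as follows. The second section fixes notation.
The third contains the universal formulas and their consequences. In the
fourth we calculate the two highest coefficients of $\LL_n$ and disprove
the sign rules. The fifth section treats convergence. The Lagrange
Inversion Theorem and two facts from complex analysis are collected in the
appendices.

\section{Notation}

\subsection{Averages}

The variables $\xi, \xi', \xi_0, \xi_1, \dots$ range over $[-1, 1]$. By
$\av{\cdot}$ we denote the average over all of them, each with the measure
$\frac 12 d\xi$. By $\av{\cdot}'$ we denote the average over $\xi'$ alone.
For $p \ge 1$ we set
$$u_p(\xi) := \frac{\av{(\xi - \xi')^{2p + 1}}'}{2p + 1}.$$
This is an odd polynomial with non-negative coefficients.

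\subsection{Lieb's equation}

By a \emph{kernel} we mean a real even function
$$k(x) = \sum_{p \ge 0} (-1)^p Z_{2p + 1} x^{2p}$$
that is analytic near $0$. We attach to it the odd function
$$h(x) := Z_1 x - \int_0^x k(y)\,dy
= \sum_{p \ge 1} (-1)^{p - 1} Z_{2p + 1}\frac{x^{2p + 1}}{2p + 1}.$$
For $a, \lambda > 0$ we consider the equation
\begin{equation}
  \label{eq:lieb}
  f(x) - \lambda \int_{-a}^a k(x - y) f(y)\,dy = 1,\qquad |x| \le a,
\end{equation}
and we write $N := \int_{-a}^a f$. The physical value of $\lambda$ is
$1/\pi$. For this value the \emph{coupling constant} and the
\emph{moments} are defined by
$$\gamma := \frac{2\pi}N,\qquad
e_{2m}(\gamma) := \frac{\gamma^{2m}}N \int_{-a}^a x^{2m} f(x)\,dx.$$
The \emph{energy} is $e := e_2$, and the \emph{pressure} is
$e - \frac\gamma 2\frac{de}{d\gamma}$. Large $\gamma$ corresponds to
small~$a$.

\begin{example}
  The Lieb--Liniger gas has $k(x) = 1/(1 + x^2)$, so $Z_{2p + 1} = 1$ for
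  all~$p$. In the notation of~\cite{LHM} we have $a = 1/\alpha$ and
  $f(x) = 2\pi g(\alpha x; \alpha)$.
\end{example}

\begin{example}
  \label{ex:fermi}
  The repulsive Fermi gas with $\kappa$ equally populated components is
  described by Sutherland's equations (\cite{SUT}) for densities
  $\rho_1, \dots, \rho_\kappa$. Here $\rho_1 = f/2\pi$ lives on $[-a, a]$
  and the others live on the whole line. With $\rho_{\kappa + 1} = 0$, the
  equations for $i \ge 2$ read
  $2\cosh(\omega/2)\hat\rho_i = \hat\rho_{i - 1} + \hat\rho_{i + 1}$ after
  Fourier transformation. Eliminating $\rho_2, \dots, \rho_\kappa$
  leaves~\eqref{eq:lieb} with
  $$k(x) = \int_0^\infty
  \frac{e^{-\omega} - e^{-\kappa\omega}}{1 - e^{-\kappa\omega}}
  \cos(\omega x)\,d\omega.$$
  Hence $Z_r = \sum_{i \ge 0}
  \left((i\kappa + 1)^{-r} - (i\kappa + \kappa)^{-r}\right)$.
\end{example}

\section{Universal formulas}

\subsection{The inverse of the counting function}

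Let $s$ and $\eta$ be two independent variables. We study the equation
\begin{equation}
  \label{eq:Q}
  X(\xi) = s\xi + \eta\av{h(X(\xi) - X(\xi'))}'.
\end{equation}

\begin{definition}
  A formal series $\sum_{n \ge 0} A_n s^{2n}$ is \emph{admissible} if each
  $A_n$ is a polynomial over $\set Q$ in $\eta$, $Z_3, Z_5, \dots$ and the
  variables $\xi$, of degree at most $n$ in~$\eta$.
\end{definition}

The admissible series form a ring that is stable under averaging and under
differentiation in~$\xi$.

\begin{lemma}
  \label{lem:formal}
  Equation~\eqref{eq:Q} has a unique formal solution with $X/s$
  admissible. It is odd in $\xi$. Its coefficient of $s^{2n + 1}\eta^j$ is
  $(-1)^{n - j}$ times a polynomial in $\xi, Z_3, Z_5, \dots$ with
  non-negative coefficients.

  There is an $\epsilon > 0$ such that for $|s| \le \epsilon$ and
  $|\eta| \le 1$ this series converges to the only continuous solution
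  with $\sup|X| \le 2\epsilon$.
\end{lemma}

\begin{proof}
  For $Y = X/s$ the equation reads
  $$Y = \xi + \sum_{p \ge 1} (-1)^{p - 1}\eta s^{2p}
  \frac{Z_{2p + 1}}{2p + 1}\av{(Y(\xi) - Y(\xi'))^{2p + 1}}'.$$
  The right hand side is an $s$-adic contraction of the ring of admissible
  series. If $Y$ is odd, then
  \begin{equation}
    \label{eq:odd}
    \av{(Y(\xi) - Y(\xi'))^{2p + 1}}'
    = \sum_{i = 0}^p \binom{2p + 1}{2i} Y(\xi)^{2p + 1 - 2i}\av{Y^{2i}},
  \end{equation}
  which is odd again. The substitution
  $(s^2, \eta) \mapsto (-s^2, -\eta)$ removes the signs $(-1)^{p - 1}$.
  Iterating from $Y = \xi$ proves the first part.

  As $h(x) = O(x^3)$, the right hand side of~\eqref{eq:Q} is a contraction
  of the ball of radius $2\epsilon$ in $C[-1, 1]$ if $\epsilon$ is small.
  Its iterates are holomorphic in $s$ and $\eta$. This proves the second
  part.
\end{proof}

\begin{lemma}
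  \label{lem:counting}
  Let $f$ be a positive even solution of~\eqref{eq:lieb} with
  $1 + \lambda N Z_1 \ne 0$. Let $X\colon [-1, 1] \to [-a, a]$ be the
  inverse of the counting function $x \mapsto \frac 2N\int_0^x f$. Then
  $X$ solves~\eqref{eq:Q} with
  $$s = \frac N{2(1 + \lambda N Z_1)},\qquad \eta = 2\lambda s,$$
  and $\frac 1N\int x^{2m} f = \av{X^{2m}}$. If $|\eta| \le 1$ and $a$ is
  small, $X$ is the sum of the series of lemma~\ref{lem:formal}.
\end{lemma}

\begin{proof}
  Integrate~\eqref{eq:lieb} from $0$ to $X(\xi)$ and substitute
  $f(y)\,dy = \frac N2 d\xi'$. Since $X$ and $h$ are odd, we obtain
  $$X(\xi) + \lambda N\left(\av{h(X(\xi) - X(\xi'))}'\cdot(-1)
    + Z_1 X(\xi)\right) = \frac N2\xi,$$
  which is~\eqref{eq:Q}. The same substitution gives the moments. Finally
  $\sup|X| = a$, and~\eqref{eq:Q} at $\xi = 1$ shows that
  $s = a + O(a^3)$. So the uniqueness in lemma~\ref{lem:formal} applies.
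\end{proof}

In the physical case $\lambda = 1/\pi$ we have
\begin{equation}
  \label{eq:physical}
  s = \frac\pi{\gamma + 2Z_1},\qquad \eta = \frac 2{\gamma + 2Z_1}.
\end{equation}

\subsection{The moments as sums over trees}

Let $T$ be a tree on the vertex set $\{0, \dots, j\}$, rooted at $0$. We
denote the parent of a vertex $v \ne 0$ by $v^-$ and the number of
children of $v$ by $c_v$. We set $\epsilon_v := \min(c_v, 1)$ and
$\partial_v := \partial/\partial\xi_v$. For $m \ge 1$ and
$1 \le j \le n$ we define
\begin{multline*}
  q^{(m)}_{n, j} := \frac 1{j!}\sum_T\
  \sum_{\substack{p_1 + \dots + p_j = n\\ p_v \ge 1}}\
  \prod_{v = 1}^j \frac{Z_{2p_v + 1}}{2p_v + 1} \\
  \cdot\av{\Bigl(\prod_{v = 0}^j \partial_v^{c_v - \epsilon_v}\Bigr)
    \Bigl(2m\,\xi_0^{2m - 1}\prod_{v = 1}^j
    \bigl[\partial_v^{\epsilon_v}(\xi_{v^-} - \xi_v)^{2p_v + 1}\bigr]
    \Bigr)}.
\end{multline*}

\begin{theorem}
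  \label{thm:trees}
  The formal solution of~\eqref{eq:Q} satisfies
  $$\av{X^{2m}} = \frac{s^{2m}}{2m + 1} + \sum_{n \ge 1} s^{2m + 2n}
  \sum_{j = 1}^n (-1)^{n - j} q^{(m)}_{n, j}\eta^j.$$
  Consequently, for every kernel and all sufficiently large $\gamma$,
  $$e_{2m}(\gamma) = \left(\frac\gamma{\gamma + 2Z_1}\right)^{2m}
  \sum_{n \ge 0}\frac{\pi^{2m + 2n}\LL_{2m, n}(\gamma)}
  {(\gamma + 2Z_1)^{3n}},$$
  where $\LL_{2m, 0} = 1/(2m + 1)$ and, for $n \ge 1$,
  $$\LL_{2m, n}(\gamma) = \sum_{j = 1}^n (-1)^{n - j}2^j
  q^{(m)}_{n, j}(\gamma + 2Z_1)^{n - j}.$$
\end{theorem}

\begin{proof}
  For a power series $F$, which may depend on parameters, set
  $\Lambda(F) := \av{F(X)}$. Put $y = s\xi$ and
  $\phi(x) := \Lambda(h(x - \cdot))$. Then~\eqref{eq:Q} reads
  $X = y + \eta\phi(X)$. By the Lagrange Inversion Theorem
  (proposition~\ref{prop:lagrange}),
  \begin{equation}
    \label{eq:recursion}
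    \Lambda(F) = \av{F(y) + \sum_{c \ge 1}\frac{\eta^c}{c!}
      \partial_y^{c - 1}\bigl(F'(y)\,\Lambda(h(y - \cdot))^c\bigr)}.
  \end{equation}
  This recursion determines $\Lambda$ order by order in $\eta$. Now
  consider
  $$\sum_{j \ge 0}\frac{\eta^j}{j!}\sum_T
  \av{\Bigl(\prod_{v = 0}^j \partial_{y_v}^{c_v - \epsilon_v}\Bigr)
    \Bigl(F^{(\epsilon_0)}(y_0)\prod_{v = 1}^j
    \bigl[\partial_{y_v}^{\epsilon_v}h(y_{v^-} - y_v)\bigr]\Bigr)},$$
  where $y_v = s\xi_v$. Removing the root of $T$ leaves an unordered set
  of $c_0$ rooted trees, each of which contributes the same expression
  with $h(y_0 - \cdot)$ in place of $F$. By the exponential formula the
  sum satisfies~\eqref{eq:recursion}. It therefore equals $\Lambda(F)$.

  Take $F = y^{2m}$ and expand $h$. The total number of derivatives is
  $\sum_v c_v = j$. So the term indexed by $p_1, \dots, p_j$ has degree
  $2m + 2n$ in $s$, and its sign is $\prod_v(-1)^{p_v - 1} = (-1)^{n - j}$.
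  This is the first formula. The second follows from
  lemma~\ref{lem:counting} and~\eqref{eq:physical}.
\end{proof}

\begin{corollary}
  \label{cor:bose}
  For the Lieb--Liniger gas, $\LL_{2m, n}$ is a polynomial of degree
  exactly $n - 1$ over $\set Q$ for all $m, n \ge 1$. In
  particular~\eqref{eq:resummed} holds for large $\gamma$, with
  $\LL_n = 3\LL_{2, n}$.
\end{corollary}

\begin{proof}
  We have $q^{(m)}_{n, 1} = 2m\av{\xi^{2m - 1}u_n} > 0$.
\end{proof}

This proves part~(a) and the conjecture of~\cite{ODML}.

\begin{corollary}
  For the balanced Fermi gas with $\kappa$ components and large $\gamma$,
  $$e(\gamma) = \frac{\pi^2}3\frac{\gamma^2}{(\gamma + 2Z_1)^2}
  + \sum_{n \ge 1}\frac{\pi^{2n + 2}\gamma^2\LL_{2, n}(\gamma)}
  {(\gamma + 2Z_1)^{3n + 2}},$$
  with the $Z_r$ of example~\ref{ex:fermi}. Here $\LL_{2, n}$ has degree
  $n - 1$, and its coefficients are polynomials over $\set Q$ in
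  $Z_1, Z_3, \dots, Z_{2n + 1}$ that do not depend on~$\kappa$. \qed
\end{corollary}

This proves Conjecture~I of~\cite{LAN} and supplies the terms with
$n \ge 1$, which are left open there.

\subsection{Local correlation functions}

From now on we consider the Lieb--Liniger gas. Let $f_l$ be the solution
of~\eqref{eq:lieb} with $\lambda = 1/\pi$ and with $x^l$ on the right hand
side. Pozsgay's formula (\cite{POZ}) for the local $M$-body correlation
function of the ground state reads, in our variables,
$$g_M = (M!)^2\left(\frac\gamma{2\pi}\right)^M\int_{[-a, a]^M}
\prod_{i < j}\frac{x_j - x_i}{1 + (x_j - x_i)^2}
\prod_{j = 1}^M f_{j - 1}(x_j)\,dx_j.$$

\begin{theorem}
  Let $M \ge 2$. There are polynomials $R_{M, n}$ of degree at most $n$
  over $\set Q$, with $R_{M, n}(0) \ne 0$, such that for large $\gamma$
  $$g_M = (1 - \eta)^{M - 1}\sum_{n \ge 0} s^{M(M - 1) + 2n}R_{M, n}(\eta),$$
  where $s$ and $\eta$ are given by~\eqref{eq:physical}. The first of them
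  is
  $$R_{M, 0} = \frac 1{(2M - 1)!!}\left(\frac{\prod_{j = 1}^M j!}
    {\prod_{j = 1}^{M - 1}(2j - 1)!!}\right)^2.$$
\end{theorem}

\begin{proof}
  Set $Y := X/s$ and $w := \partial_\xi Y$. Under the substitution
  $x = X(\xi)$ we have $\lambda\,dx = \eta w\,\frac{d\xi}2$ and
  $\frac\gamma{2\pi}dx = (1 - \eta)w\,\frac{d\xi}2$. Define $\phi_l$ by
  $$\phi_l(\xi) = Y(\xi)^l + \eta\av{\bigl(k(X(\xi) - X(\xi')) - 1\bigr)
    w(\xi')\phi_l(\xi')}'.$$
  The factor $k - 1$ is $s^2$ times an admissible series. Hence $\phi_l$
  is admissible and converges for small $s$. It equals $\xi^l$ at
  $\eta = 0$.

  Splitting $k = 1 + (k - 1)$ in the equation for $f_l$ gives
  $$f_l(X(\xi)) = s^l\phi_l(\xi) + \Bigl(\lambda\int f_l\Bigr)\phi_0(\xi).$$
  For $l = 0$ this is $(1 + 2/\gamma)\phi_0 = \phi_0/(1 - \eta)$. By
  antisymmetry we may replace $\prod_j f_{j - 1}(x_j)$ by
  $\det(f_{l - 1}(x_j))/M!$. In this determinant the multiples of $\phi_0$
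  drop out of all rows but the first. We arrive at
  \begin{multline*}
    g_M = (1 - \eta)^{M - 1}s^{M(M - 1)} \\
    \cdot M!\av{\det\bigl(\phi_{l - 1}(\xi_j)\bigr)\prod_j w(\xi_j)
      \prod_{i < j}\frac{Y(\xi_j) - Y(\xi_i)}
      {1 + s^2(Y(\xi_j) - Y(\xi_i))^2}}.
  \end{multline*}
  The second line is admissible. At $\eta = 0$ it becomes
  $$M!\av{\prod_{i < j}\frac{(\xi_j - \xi_i)^2}{1 + s^2(\xi_j - \xi_i)^2}},$$
  whose coefficient of $s^{2n}$ is non-zero of sign $(-1)^n$. By Heine's
  formula its constant term is $(M!)^2$ times the product of the mean
  squares of the monic Legendre polynomials of degrees $j < M$. These mean
  squares are $j!^2/((2j - 1)!!\,(2j + 1)!!)$, which gives $R_{M, 0}$.
\end{proof}

\begin{corollary}
  Conjecture~V of~\cite{LAN} holds: for $M \ge 2$ and large $\gamma$,
  $$g_M = \gamma^{M - 1}\sum_{n \ge 0}
  \frac{\pi^{2n + M(M - 1)}\mathcal G_{n; M}(\gamma)}
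  {(\gamma + 2)^{(M + 1)(n + M - 1)}}$$
  with polynomials $\mathcal G_{n; M}$ of degree $(M - 1)n$ and with
  $\mathcal G_{0; M} = R_{M, 0}$.
\end{corollary}

\begin{proof}
  Take $\mathcal G_{n; M} := (\gamma + 2)^{(M - 1)n}R_{M, n}(2/(\gamma + 2))$.
\end{proof}

\begin{remark}
  The theorem is stronger than the conjecture. It shows that
  $\mathcal G_{n; M}$ is divisible by $(\gamma + 2)^{(M - 2)n}$.
\end{remark}

\section{The signs of the coefficients}

We write $q_{n, j} := q^{(1)}_{n, j}$, so that
\begin{equation}
  \label{eq:L}
  \LL_n(\gamma) = 3\sum_{j = 1}^n (-1)^{n - j}2^j q_{n, j}
  (\gamma + 2)^{n - j}.
\end{equation}
The pressure equals $-\frac{\gamma^3}2\frac d{d\gamma}(e/\gamma^2)$.
Differentiating~\eqref{eq:resummed} term by term shows that for large
$\gamma$ it is
$\frac{\pi^2}3\gamma^3\sum_{n \ge 0}\pi^{2n}\PP_n(\gamma)/(\gamma + 2)^{3n + 3}$,
where $\PP_0 = 1$ and
\begin{equation}
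  \label{eq:P}
  \PP_n(\gamma) = 3\sum_{j = 1}^n (-1)^{n - j}2^j
  \Bigl(n + 1 + \frac j2\Bigr)q_{n, j}(\gamma + 2)^{n - j}.
\end{equation}

We need the numbers
$$O_n := \sum_{p = 1}^{n - 1}\frac 1{2p + 1},\qquad
S_n := \sum_{p = 1}^{n - 1}\frac 1{2p + 2},$$
$$A_n := \frac{2(2n + 1)(2n + 3)}{2n + 5},\qquad
B_n := O_n - S_n + \frac{O_n}{n + 1}.$$

\begin{proposition}
  \label{prop:q}
  We have
  $$q_{n, 1} = \frac{2^{2n + 3}}{(2n + 1)(2n + 3)(2n + 4)}.$$
  For $n \ge 2$ the ratio $r_n := q_{n, 2}/q_{n, 1}$ is given by
  $$r_n = A_nB_n - \frac{2n + 3}{(2n + 2)(2n + 5)}
  \sum_{p = 1}^{n - 1}\binom{2n}{2p}^{-1}.$$
\end{proposition}

\begin{proof}
  By symmetry
  $q_{n, 1} = 2\av{\xi u_n} = \av{(\xi - \xi')^{2n + 2}}/(2n + 1)$, which
  gives the first formula.

  There are three trees on $\{0, 1, 2\}$. In the following sums
  $p, p' \ge 1$ and $p + p' = n$. The tree in which the root has two
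  children contributes
  $$\sum\av{\partial_\xi(\xi u_pu_{p'})}
  = \sum\av{u_pu_{p'}} + 2\sum\av{\xi(\xi - \xi')^{2p}u_{p'}(\xi)}.$$
  The other two together contribute
  $-2\sum\av{\xi'(\xi - \xi')^{2p}u_{p'}(\xi)}$. Therefore
  $$q_{n, 2} = \sum\bigl(1 + 2(2p + 1)\bigr)\av{u_pu_{p'}}
  = (2n + 3)\sum\av{u_pu_{p'}}.$$
  Put $x = (1 + \xi)/2$ and $w_p = \frac 1{2p + 1} - \frac 1{2p + 2}$. Then
  $u_p = 2^{2p + 1}w_p\,(x^{2p + 2} - (1 - x)^{2p + 2})$, and the beta
  integral yields
  $$\av{u_pu_{p'}} = 2^{2n + 3}\left(\frac{w_pw_{p'}}{2n + 5}
    - \frac{(2p)!\,(2p')!}{(2n + 5)!}\right).$$
  By partial fractions,
  $$\sum w_pw_{p'} = \frac{2O_n}{2n + 2} - \frac{2(O_n + S_n)}{2n + 3}
  + \frac{2S_n}{2n + 4} = \frac{2B_n}{(2n + 3)(2n + 4)}.$$
  Dividing by $q_{n, 1}$ gives the formula for $r_n$.
\end{proof}

\begin{corollary}
  For $n \ge 1$ the leading coefficients of $\LL_n$ and $\PP_n$ are
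  $$\frac{3(-1)^{n + 1}2^{2n + 3}}{(n + 2)(2n + 1)(2n + 3)}
  \qquad\text{and}\qquad\frac{3(-4)^{n + 1}}{(n + 2)(2n + 1)}.$$
\end{corollary}
\qed

This proves part~(b), and Conjecture~VI of~\cite{LAN} apart from its sign
rule.

\begin{theorem}
  The coefficients of $\gamma^{n - 1}$ and $\gamma^{n - 2}$ in $\LL_n$ are
  non-zero and have the same sign for all $n \ge 26$. The same holds for
  $\PP_n$ for all $n \ge 29$.
\end{theorem}

\begin{proof}
  By~\eqref{eq:L} and~\eqref{eq:P}, the second coefficient divided by the
  leading one is
  $$2(n - 1 - r_n)\quad\text{for }\LL_n,\qquad
  2\Bigl(n - 1 - \frac{2n + 4}{2n + 3}r_n\Bigr)\quad\text{for }\PP_n.$$
  We have $r_n < A_nB_n$. The sequence
  $$\frac{A_n}{n - 1} = 4 + \frac 2{n - 1} + \frac{16}{(2n + 5)(n - 1)}$$
  decreases. So does $B_n$ for $n \ge 26$, because then $O_n > 1$ and
  $$(n + 1)(n + 2)(B_{n + 1} - B_n) = \frac{3n + 4}{4n + 2} - O_n < 0.$$
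  It therefore suffices to check one value of $n$ in each case. From
  $O_{26} = 1.61083\ldots$ and $S_{26} = 1.42720\ldots$ we get
  $A_{26}B_{26} < 24.9 < 25$. From $O_{29} = 1.66542\ldots$ and
  $S_{29} = 1.48082\ldots$ we get
  $\frac{62}{61}A_{29}B_{29} < 27.9 < 28$.
\end{proof}

\begin{example}
  Proposition~\ref{prop:q} gives $r_2 = 161/108$ and $r_3 = 57/20$, in
  agreement with the polynomials in the introduction. As $n \to \infty$,
  the ratio $r_n/n$ tends to $4\log 2 - 2 = 0.77\ldots$. For small $n$ the
  logarithmic term $O_n/(n + 1)$ keeps $r_n$ above $n - 1$, which explains
  why the sign rule holds in the computed cases.
\end{example}

\section{Convergence}

We write
$$E(s, \eta) := \av{X^2} = \sum_{n \ge 0}s^{2n + 2}Q_n(\eta)$$
for the series of theorem~\ref{thm:trees}. The $n$-th term
of~\eqref{eq:resummed} is $\gamma^2s^{2n + 2}Q_n(\eta)$ with
$\eta = 2/(\gamma + 2)$ and $s = \pi\eta/2$.

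\subsection{A majorant}

\begin{theorem}
  \label{thm:convergence}
  The double series $E(s, \eta)$ converges absolutely for
  \begin{equation}
    \label{eq:domain}
    |s| + \left(\log 2 - \tfrac 12\right)|\eta| \le \tfrac 12.
  \end{equation}
  The series~\eqref{eq:resummed} converges to $e(\gamma)$ for
  $\gamma \ge 2\pi + 4\log 2 - 4$. The series~\eqref{eq:plain} converges to
  $e(\gamma)$ for $\gamma > 2\pi + 4\log 2$.
\end{theorem}

\begin{proof}
  By lemma~\ref{lem:formal}, taking absolute values of the coefficients of
  $X$ gives the formal solution of~\eqref{eq:Q} with
  $\tilde h(x) = \artanh x - x$ in place of $h$. By~\eqref{eq:odd} this
  solution is the increasing coefficientwise limit of the iterates that
  start at $s\xi$.

  Let $s, \eta \ge 0$ satisfy~\eqref{eq:domain}. Suppose that an iterate
  is at most $\frac 12$ at $\xi = 1$. Being odd with non-negative
  coefficients, it is bounded by $|\xi|/2$. By~\eqref{eq:odd} the value of
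  the next iterate at $\xi = 1$ is at most
  $$s + \eta\av{\tilde h\Bigl(\frac{1 - \xi'}2\Bigr)}
  = s + \eta\int_0^1(\artanh x - x)\,dx
  = s + \eta\left(\log 2 - \tfrac 12\right) \le \tfrac 12.$$
  Hence $X$ and $E$ converge absolutely on~\eqref{eq:domain}, with
  $|X(\xi)| \le |\xi|/2$. By dominated convergence the sum $X$
  solves~\eqref{eq:Q}.

  On the line~\eqref{eq:physical}, condition~\eqref{eq:domain} means
  $|\gamma + 2| \ge 2\pi + 4\log 2 - 2$, and~\eqref{eq:Q} reads
  $$\gamma X(\xi) + 2\av{\arctan(X(\xi) - X(\xi'))}' = \pi\xi.$$
  For $\gamma > 0$ this equation has at most one continuous real solution.
  Indeed, subtract the equations for two solutions, multiply by their
  difference $D$ and average. Since $\arctan$ is odd and increasing, this
  gives $\gamma\av{D^2} \le 0$. By lemma~\ref{lem:counting} the sum
  of~\eqref{eq:resummed} is therefore $e(\gamma)$. Finally, this sum is
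  holomorphic for $|\gamma| > 2\pi + 4\log 2$, including $\gamma = \infty$,
  which proves the last statement.
\end{proof}

\subsection{The equation on an imaginary interval}

For $0 < b \le \frac 12$ let $\K_b$ be the integral operator on
$L^2(-b, b)$ with kernel $1/(1 - (x - y)^2)$. It arises
from~\eqref{eq:lieb} at $a = ib$. We write $(\cdot, \cdot)$ for the
bilinear pairing on this space.

\begin{lemma}
  \label{lem:operator}
  The operator $\K_b$ is self-adjoint with $\|\K_b\| \le \pi/\sqrt 3$. It
  is positive semi-definite on even functions and negative semi-definite
  on odd functions.
\end{lemma}

\begin{proof}
  The signs follow from
  $$\frac 1{1 - (x - y)^2} = \int_0^\infty e^{-\omega}
  (\cosh\omega x\cosh\omega y - \sinh\omega x\sinh\omega y)\,d\omega.$$
  For the norm we may take $b = \frac 12$. We apply the Schur test with
  $\psi(x) = (\frac 14 - x^2)^{-1/2}$. For $z > \frac 12$ we have
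  $\int\psi(y)\,dy/(z - y) = \pi(z^2 - \frac 14)^{-1/2}$. With
  $v = \frac 12 + x$ and $\chi(v) = \sqrt{v/(2 - v)}$, this gives
  $$\frac{\K_{1/2}\psi}\psi = \frac\pi 2\bigl(\chi(v) + \chi(1 - v)\bigr).$$
  Now $\chi'(v)^{-2} = v(2 - v)^3$ and
  $v(2 - v)^3 - (1 - v)(1 + v)^3 = (2v - 1)^3$. So the right hand side is
  largest at $v = \frac 12$, where it equals $\pi/\sqrt 3$.
\end{proof}

Let $b < \frac 12$, and let $\mu \in \set C$ with $|\mu|\,\|\K_b\| < 1$.
For the rest of this section we set
$$f := (1 - \mu\K_b)^{-1}1,\qquad N := (1, f),\qquad M := (x^2, f),\qquad
G := f(b).$$
After rescaling the interval to $[-1, 1]$ one sees that these are analytic
in $b$ and $\mu$.

The substitution $(X, s) \mapsto (iX, is)$ carries equation~\eqref{eq:Q}
for the kernel $1/(1 - x^2)$ to the one for the kernel $1/(1 + x^2)$. For
$\mu > 0$ the function $f$ is positive, so lemma~\ref{lem:counting} gives
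\begin{equation}
  \label{eq:ME}
  M = -N\,E(i\sigma, \eta),\qquad \sigma = \frac N{2(1 + \mu N)},\quad
  \eta = 2\mu\sigma,
\end{equation}
for all sufficiently small $b$, uniformly in $0 < \mu < 1/\|\K_b\|$. By
analytic continuation in $\mu$, formula~\eqref{eq:ME} also holds for small
$b$ and complex $\mu$ with $|\mu| < 1$.

The next lemma combines two classical facts. The first is the relation
between the compressibility and the dressed charge (see~\cite{KBI}). The
second is the splitting of a Fredholm determinant into its even and odd
parts, familiar from random matrix theory (see~\cite{TW}). We include the
proof.

\begin{lemma}
  \label{lem:krein}
  Fix $\mu$ with $|\mu| < \sqrt 3/\pi$. For $0 < b < \frac 12$ we have
  $G \ne 0$ and
  \begin{equation}
    \label{eq:krein}
    \frac{dN}{db} = 2G^2,\qquad \frac{d^2M}{dN^2} = \frac N{2G^4}.
  \end{equation}
  Let $\lambda_j^+ \ge 0$ and $-\lambda_j^- \le 0$ be the eigenvalues of
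  $\K_b$ on even and on odd functions. Then the branch of $\log G$ that
  vanishes at $b = 0$ is
  \begin{equation}
    \label{eq:det}
    \log G = \sum_j\log(1 + \mu\lambda_j^-) - \sum_j\log(1 - \mu\lambda_j^+).
  \end{equation}
  Moreover $\sum_j\lambda_j^+ + \sum_j\lambda_j^- = \artanh 2b$.
\end{lemma}

\begin{proof}
  Write $(1 - \mu\K_b)^{-1} = 1 + R$, and set $f_\phi := (1 + R)\phi$ for
  a polynomial $\phi$. Differentiate the equation for $f_\phi$ in $b$, and
  also in $x$, integrating by parts in the second case. This gives
  \begin{align*}
    \partial_bf_\phi(x) & = R(x, b)f_\phi(b) + R(x, -b)f_\phi(-b),\\
    \partial_xf_\phi(x) & = f_{\phi'}(x) - R(x, b)f_\phi(b)
    + R(x, -b)f_\phi(-b).
  \end{align*}
  Put $r := R(b, -b)$, $G_1 := f_x(b)$ and $G_2 := f_{x^2}(b)$, and let a
  dot denote $d/db$. Adding the two identities at $x = b$ yields
  $$\dot G = 2rG,\qquad \dot G_1 = G - 2rG_1,\qquad
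  \dot G_2 = 2G_1 + 2rG_2.$$
  In particular $G \ne 0$. The first identity and the symmetry of $R$
  yield $\dot N = 2G^2$ and $\dot M = 2GG_2$. The derivative of $GG_1$ is
  $G^2$, so $GG_1 = N/2$. The derivative of $dM/dN = G_2/G$ with respect
  to $b$ is then $2G_1/G = N/G^2$. This proves~\eqref{eq:krein}.

  Let $J$ be the reflection $x \mapsto -x$. It commutes with $\K_b$, which
  has a smooth kernel and is of trace class. Writing the trace as an
  $n$-fold integral, we find
  $\frac d{db}\tr(J\K_b^n) = 2n\,\K_b^n(b, -b)$. As
  $r = \sum_{n \ge 1}\mu^n\K_b^n(b, -b)$, it follows that
  $$\log G = \sum_{n \ge 1}\frac{\mu^n}n\tr(J\K_b^n),$$
  which is~\eqref{eq:det}. The last statement is the identity
  $\tr(J\K_b) = \int_{-b}^b dx/(1 - 4x^2)$.
\end{proof}

\subsection{Divergence of the expansion in the inverse coupling}

\begin{theorem}
  The series~\eqref{eq:plain} diverges for all complex $\gamma$ with
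  $0 < |\gamma| \le 6.8$.
\end{theorem}

\begin{proof}
  Suppose not. Then the series defines a holomorphic function
  $\hat e(t)$ of $t = 1/\gamma$ on the disc $|t| < 1/6.8$.

  Take $\mu = i/\pi$ and put $t := iN/2\pi$. In~\eqref{eq:ME} we then have
  $i\sigma = \pi t/(1 + 2t)$ and $\eta = 2t/(1 + 2t)$, which is the
  line~\eqref{eq:physical}. So for small $b$,
  \begin{equation}
    \label{eq:Mt}
    M = -Nt^2\hat e(t).
  \end{equation}

  We claim that $t$ stays in a compact subset of the disc for all
  $b < \frac 12$. Put $\beta := 2b$. Let $\nu$ be the spectral measure of
  $\K_b$ for the unit vector $1/\sqrt\beta$. Its mean is $\beta m(\beta)$,
  where
  $$m(\beta) = \sum_{p \ge 0}\frac{\beta^{2p}}{(p + 1)(2p + 1)}.$$
  The function $1/(1 + \lambda^2/\pi^2)$ is concave for
  $|\lambda| \le \pi/\sqrt 3$. By lemma~\ref{lem:operator} and Jensen's
  inequality,
  $$|N|^2 \le \beta^2\int\frac{d\nu(\lambda)}{1 + \lambda^2/\pi^2}
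  \le \frac{\beta^2}{1 + \beta^2m(\beta)^2/\pi^2}.$$
  Let $m_5$ be the sum of the terms of $m$ with $p \le 5$. We have
  $1.306 < m_5(1) < 1.307$ and $m_5'(1) < 1.15$. So
  $4\pi^2/\beta^2 + 4m_5(\beta)^2$ decreases on $(0, 1]$, and
  $$\frac 1{|t|^2} \ge \frac{4\pi^2}{\beta^2} + 4m_5(\beta)^2
  \ge 4\pi^2 + 4 \cdot 1.306^2 > 46.3 > 6.8^2.$$
  This proves the claim.

  By analytic continuation in $b$, formula~\eqref{eq:Mt} now holds for all
  $b < \frac 12$. By~\eqref{eq:krein} we have $G^{-4} = W(N)$, where $W$
  is holomorphic on $|N| < 2\pi/6.8$ and $W(0) = 1$. Hence the curve
  $b \mapsto N$ satisfies $W(N)\dot N^2 = 4$. By
  lemma~\ref{lem:trajectory}, the argument of $\dot N = 2G^2$ stays
  bounded as $b \to \frac 12$. On the other hand,~\eqref{eq:det} gives
  $$\arg G = \sum_j\arctan\frac{\lambda_j^+}\pi
  + \sum_j\arctan\frac{\lambda_j^-}\pi \ge \frac{\artanh 2b}{2\pi},$$
  which tends to infinity. This is a contradiction.
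\end{proof}

\subsection{Divergence of the resummed series}

For $0 \le \mu < \sqrt 3/\pi$ we set
$$N_*(\mu) := \bigl(1, (1 - \mu\K_{1/2})^{-1}1\bigr).$$
The kernel is positive, so $N$ increases to $N_*(\mu)$ as
$b \to \frac 12$. For the same reason $\mu N_*(\mu)$ is continuous and
strictly increasing.

\begin{lemma}
  \label{lem:range}
  The function $\mu N_*(\mu)$ takes every value in $[\frac 23, 2]$ on the
  interval $1/\pi < \mu < \sqrt 3/\pi$.
\end{lemma}

\begin{proof}
  Write $\K = \K_{1/2}$. With $v = \frac 12 + x$ we have
  $\K 1 = \artanh v + \artanh(1 - v)$. Hence $(1, \K 1) = 2\log 2$. Since
  $\int_0^1\artanh^2v\,dv = \pi^2/12$, Chebyshev's integral inequality
  gives $\|\K 1\|^2 \le \pi^2/6 + 2\log^22$. By lemma~\ref{lem:operator},
  $$N_*(1/\pi) \le 1 + \frac{2\log 2}\pi
  + \frac{\|\K 1\|^2}{\pi^2(1 - 1/\sqrt 3)} < 2.07 < \frac{2\pi}3.$$
  By Jensen's inequality, $\mu N_*(\mu) \ge \mu/(1 - 2\mu\log 2)$. This
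  exceeds $2.3$ for $\mu$ close to $\sqrt 3/\pi$.
\end{proof}

\begin{theorem}
  The series~\eqref{eq:resummed} diverges for almost every
  $\gamma \in [1, 3]$.
\end{theorem}

\begin{proof}
  Suppose that it converges on a subset of $[1, 3]$ of positive measure.
  We first show that $E$ is then holomorphic on a large polydisc. By
  theorem~\ref{thm:convergence} and $\deg Q_n \le n$, there is a constant
  $C$ with $|Q_n(\eta)| \le C^n\max(1, |\eta|)^n$ for $n \ge 1$. So
  proposition~\ref{prop:hartogs} applies to
  $$u(\eta) := \limsup_{n \to \infty}\frac 1n\log|Q_n(\eta)|.$$
  At each point of convergence we have $u(\eta) \le -2\log(\pi\eta/2)$. We
  may therefore choose a point of convergence
  $\eta_0 = 2/(\gamma_0 + 2)$ at which $u^* = u$.

  We have $\eta_0/(1 - \eta_0) = 2/\gamma_0 \in [\frac 23, 2]$. By
  lemma~\ref{lem:range}, the equation
  $$\mu_*N_*(\mu_*) = \frac\eta{1 - \eta}$$
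  defines a continuous function $\mu_*(\eta)$ for real $\eta$ near
  $\eta_0$, and $\mu_0 := \mu_*(\eta_0) > 1/\pi$. Choose $\rho$ with
  $$\frac{\eta_0}{2\mu_0} < \rho < \frac{\pi\eta_0}2.$$
  By proposition~\ref{prop:hartogs} there is a disc $U$ about $\eta_0$
  such that $\sum_n s^{2n + 2}Q_n(\eta)$ converges locally uniformly on
  $\{|s| < \rho\} \times U$. We shrink $U$ so that
  $\eta/(2\mu_*(\eta)) < \rho$ for all real $\eta \in U$.

  Next we extend~\eqref{eq:ME}. Fix a real $\eta \in U$. For
  $b < \frac 12$ the operator $\K_b$ is compact with a positive kernel, so
  its norm is an eigenvalue with a non-negative eigenfunction. Hence
  $\mu N$ increases from $0$ to $\infty$, with positive derivative, on
  $0 < \mu < 1/\|\K_b\|$. The equation $\mu N = \eta/(1 - \eta)$ thus
  determines $\mu$ as an analytic function of $b$. As $N \le N_*$, we have
  $\mu \ge \mu_*(\eta)$, and so $\sigma = \eta/(2\mu) < \rho$. By analytic
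  continuation in $b$, formula~\eqref{eq:ME} holds for all $b < \frac 12$
  and $\mu > 0$ for which $\eta \in U$.

  Now fix $\mu$ close to $\mu_0$ and let $b \to \frac 12$. Then
  $(i\sigma, \eta)$ tends to a point of $\{|s| < \rho\} \times U$.
  By~\eqref{eq:ME}, $M$ is a holomorphic function of $N$ near
  $N_* = N_*(\mu)$. By~\eqref{eq:krein} there is an integer $l \ge 0$ with
  $$G^{-4} \asymp (N_* - N)^l,\qquad
  \tfrac 12 - b \asymp (N_* - N)^{l/2 + 1}.$$
  It follows that the limit
  $$\theta(\mu) := \lim_{b \to 1/2}\frac{\log G}{-\log(1 - 2b)}
  = \frac l{2l + 4}$$
  exists and is rational. On the other hand, lemma~\ref{lem:krein} gives
  $$\frac{\partial\log G}{\partial\mu}
  = \sum_j\frac{\lambda_j^-}{1 + \mu\lambda_j^-}
  + \sum_j\frac{\lambda_j^+}{1 - \mu\lambda_j^+}
  \ge \frac{\artanh 2b}2.$$
  So $\theta(\mu') - \theta(\mu) \ge (\mu' - \mu)/4$ for $\mu < \mu'$.
  Thus $\theta$ maps an interval injectively into $\set Q$, which is
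  impossible.
\end{proof}

\begin{remark}
  Both proofs use the endpoint $b = \frac 12$, where the length of the
  interval reaches the pole of the kernel. We expect this endpoint to give
  the exact thresholds. These would be $2\pi/|N_*(i/\pi)|$, about $6.9$,
  for~\eqref{eq:plain} and $2\pi/N_*(1/\pi)$, about $3.3$,
  for~\eqref{eq:resummed}. We have not proved this.
\end{remark}

\appendix

\section{The Lagrange Inversion Theorem}

We use the following form of the theorem; see~\cite[\S 7.32]{WW}.

\begin{proposition}
  \label{prop:lagrange}
  Let $F$ and $\phi$ be formal power series over a $\set Q$-algebra. Let
  $X$ be the power series in $y$ and $\eta$ defined by
  $X = y + \eta\phi(X)$. Then
  $$F(X) = F(y) + \sum_{c \ge 1}\frac{\eta^c}{c!}
  \frac{\partial^{c - 1}}{\partial y^{c - 1}}
  \bigl(F'(y)\phi(y)^c\bigr).$$
\end{proposition}
\qed

The identity is universal in the coefficients of $\phi$. They may
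therefore depend on $s$ and $\eta$, as they do in the proof of
theorem~\ref{thm:trees}.

\section{Two facts from complex analysis}

The first fact is a standard property of the trajectories of a quadratic
differential.

\begin{lemma}
  \label{lem:trajectory}
  Let $W \not\equiv 0$ be holomorphic on a disc $D$, and let $T < \infty$.
  Let $z\colon [0, T) \to D$ be a $C^1$-curve that stays in a compact
  subset of $D$ and satisfies $W(z)\dot z^2 = 4$. Then every continuous
  branch of $\arg\dot z$ converges at~$T$.
\end{lemma}

\begin{proof}
  The curve has length $2T$ in the metric $|W|^{1/2}|dz|$. On a compact
  set, and away from the finitely many zeros of $W$, this metric is
  comparable to the Euclidean one. Hence $z$ has a limit $z_*$ at $T$. If
  $W(z_*) \ne 0$, then $\dot z$ has a non-zero limit and we are done.

  Otherwise let $l$ be the order of the zero. There is a local coordinate
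  $\zeta$ centred at $z_*$ with $W\,dz^2 = \zeta^ld\zeta^2$. Along the
  curve we have $W \ne 0$, so $\zeta \ne 0$. A continuous branch of
  $\zeta^{l/2 + 1}$ along the curve has constant non-zero derivative and
  tends to $0$. Its argument is therefore constant. So $\arg\zeta$ and
  $\arg\dot\zeta$ are constant near $T$, and $\arg\dot z$ converges.
\end{proof}

The second fact combines the theorems of Brelot--Cartan and Hartogs;
see~\cite[\S 3.4]{RAN}.

\begin{proposition}
  \label{prop:hartogs}
  Let $(u_n)$ be a sequence of subharmonic functions on $\set C$ that is
  locally uniformly bounded above. Let $u = \limsup u_n$, and let $u^*$ be
  its upper semicontinuous regularisation. Then $u^* = u$ outside a polar
  set, and in particular almost everywhere on $\set R$. If $u^*(z_0) < c$,
  then $u_n \le c$ on a fixed neighbourhood of $z_0$ for all large~$n$.
\end{proposition}
\qed

\begin{thebibliography}{99}

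\bibitem{GE}
E.~Granet and F.~H.~L. Essler, \emph{A systematic $1/c$-expansion of form
  factor sums for dynamical correlations in the Lieb--Liniger model},
SciPost Phys. \textbf{9} (2020), 082.

\bibitem{KBI}
V.~E. Korepin, N.~M. Bogoliubov, and A.~G. Izergin, \emph{Quantum inverse
  scattering method and correlation functions}, Cambridge University
Press, 1993.

\bibitem{LAN}
G.~Lang, \emph{Conjectures about the structure of strong- and
  weak-coupling expansions of a few ground-state observables in the
  Lieb--Liniger and Yang--Gaudin models}, SciPost Phys. \textbf{7} (2019),
055.

\bibitem{LHM}
G.~Lang, F.~Hekking, and A.~Minguzzi, \emph{Ground-state energy and
  excitation spectrum of the Lieb--Liniger model: accurate analytical
  results and conjectures about the exact solution}, SciPost Phys.
\textbf{3} (2017), 003.

\bibitem{LL}
E.~H. Lieb and W.~Liniger, \emph{Exact analysis of an interacting Bose
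  gas. I. The general solution and the ground state}, Phys. Rev.
\textbf{130} (1963), 1605--1616.

\bibitem{ODML}
M.~Olshanii, V.~Dunjko, A.~Minguzzi, and G.~Lang, \emph{Connection between
  nonlocal one-body and local three-body correlations of the Lieb--Liniger
  model}, Phys. Rev. A \textbf{96} (2017), 033624.

\bibitem{POZ}
B.~Pozsgay, \emph{Local correlations in the 1D Bose gas from a scaling
  limit of the XXZ chain}, J. Stat. Mech. (2011), P11017.

\bibitem{RAN}
T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge
University Press, 1995.

\bibitem{RIS1}
Z.~Ristivojevic, \emph{Excitation spectrum of the Lieb--Liniger model},
Phys. Rev. Lett. \textbf{113} (2014), 015301.

\bibitem{RIS2}
Z.~Ristivojevic, \emph{The Lieb--Liniger model}, arXiv:2604.24784 (2026).

\bibitem{SUT}
B.~Sutherland, \emph{Further results for the many-body problem in one
  dimension}, Phys. Rev. Lett. \textbf{20} (1968), 98--100.

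\bibitem{TW}
C.~A. Tracy and H.~Widom, \emph{Introduction to random matrices},
Geometric and quantum aspects of integrable systems, Lecture Notes in
Physics, vol. 424, Springer, 1993, pp.~103--130.

\bibitem{WAD}
M.~Wadati, \emph{Solutions of the Lieb--Liniger integral equation}, J.
Phys. Soc. Japan \textbf{71} (2002), 2657--2662.

\bibitem{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A course of modern analysis},
fourth ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
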